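\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ov}{ov}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}

\title{Reconstruction of typical patterns and the shape-Wilf classification of permutations and involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two patterns are shape-Wilf-equivalent if they are avoided by equally many transversals of every Ferrers board. The known infinite families of Wilf-equivalences between single patterns, for permutations and for involutions, come from this relation and its symmetric analogue. We prove that the relation is asymptotically rigid: after discarding a vanishing proportion of the patterns of length $k$, any two equivalent patterns have the same entry in all but $o(k)$ positions. We also prove that there are at least $(k-\lceil9\sqrt k\rceil)!$ shape-Wilf classes when $k$ is large. Both results have counterparts for involutions and symmetric boards. The proof extracts from the avoidance numbers the size of the largest overlap between the leftmost and the lowest entries of a pattern, and shows that, for a typical pattern, this size equals the rank function along many rows and columns.
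\end{abstract}

\section{Introduction}

\subsection{Background}

The Wilf classification problem asks when two patterns are avoided by the same number of permutations, or of involutions, of every length. Its general results are proved by passing from square arrays to Ferrers boards. Backelin, West and Xin~\cite{BWX} showed that $12\cdots t$ and $t\cdots21$ are shape-Wilf-equivalent, and that shape-Wilf-equivalence is preserved by appending a common direct summand. Stankova and West~\cite{SW} added the pair $231$, $312$. Together with the symmetries of the square and the sporadic pair $1342$, $2413$, these results account for all the known Wilf-equivalences between single patterns. Vatter~\cite[Question~1.9]{Va} asked whether they account for all shape-Wilf-equivalences.

For involutions, the corresponding tool is the symmetric version of the relation, due to Jaggard~\cite{Ja}. Bousquet-M\'elou and Steingr\'imsson~\cite{BMS} established it for the two monotone patterns, and Krattenthaler~\cite{Kr} gave a proof by growth diagrams. Dukes et al.~\cite{DJMR} completed the Wilf classification on involutions up to length seven. Recently Castronuovo~\cite{Ca} refined the classification in length four by the number of descents, using symmetric fillings of Ferrers boards and Fulton's description of a permutation through its rank function~\cite{Fu}.

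In these classifications the equivalences are proved, while the remaining patterns are separated by tables. To classify patterns of arbitrary length, one must instead recover information about a pattern from its avoidance numbers. The closest earlier work in this direction is that of Jedin\'a and Jel\'inek~\cite{JJ}, who count the transversals avoiding all the patterns of length $k$ except one, say $\sigma$. For non-monotone $\sigma$, they show that these numbers record exactly the integers $p$ for which the $p$ leftmost and the $p$ lowest entries of $\sigma$ form the same pattern, and they detect these integers on boards with two corners. Their relation has $2^{O(k)}$ classes.

\subsection{Our contribution}

We prove an asymptotic and approximate form of a positive answer to Vatter's question: among typical patterns, the shape-Wilf class determines almost every entry exactly (Theorem~\ref{thm:rigid} and Corollary~\ref{cor:rigid}). We also construct an explicit family of pairwise inequivalent patterns in which all but $O(\sqrt k)$ entries form an almost arbitrary permutation (Theorem~\ref{thm:count}). Both theorems hold for involutions as well.

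We use the same boards as~\cite{JJ}, with partial overlaps in place of exact ones. Let $\ov_\sigma(a,i)$ be the length of a longest pattern contained both in the $a$ leftmost and in the $i$ lowest entries of $\sigma$. We show that $\ov_\sigma$ is a shape-Wilf invariant. It is bounded below by the rank function, which determines $\sigma$, but accidental matches can make it larger. The main step is to find rare configurations that exclude all such gains, and to show that two typical equivalent patterns have many of them in the same places.

We do not settle Vatter's question itself. Remark~\ref{rem:open} describes what is left open.

\subsection{Outline}

Section~\ref{sec:prel} fixes the notation and states the results. Section~\ref{sec:two} derives two invariants from boards with two corners. The first gives Theorem~\ref{thm:count}, in Section~\ref{sec:count}. The second is the overlap function. In Section~\ref{sec:typical} we define typical patterns, and in Section~\ref{sec:exact} we compare their overlap and rank functions. Theorem~\ref{thm:rigid} is proved in Section~\ref{sec:rigid}.

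\section{Preliminaries and statement of the main results}\label{sec:prel}

\subsection{Preliminaries and notation}

Let $[n]=\{1,\dots,n\}$. Intervals such as $(a,b]$ consist of integers, and logarithms are natural. The sets of permutations and of involutions of $[n]$ are $S_n$ and $I_n$. We identify a permutation $\sigma$ with its set of \emph{points} $(p,\sigma(p))$. The point $(p,q)$ lies in column $p$ and row $q$, and rows are numbered upwards.

An \emph{isomorphism} is a bijection between two sets of points that preserves the order of the columns and the order of the rows. Its \emph{size} is the number of points in its domain. A set of points \emph{contains} $\sigma$ if it has a subset isomorphic to $\sigma$, and \emph{avoids} $\sigma$ otherwise. We write $S_n(\sigma)$ for the set of permutations of $[n]$ avoiding $\sigma$. The pattern formed by the $a$ leftmost points of $\sigma$ is $\sigma^{(a)}$, and the pattern formed by its $i$ lowest points is $\sigma_{(i)}$. The skew sum $\sigma\ominus\tau$ is obtained by placing $\tau$ below and to the right of $\sigma$.

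A \emph{Ferrers board} is a union $\cB\subseteq[n]^2$ of rectangles of the form $[p]\times[q]$. A \emph{transversal} of $\cB$ is a permutation in $S_n$ whose points lie in $\cB$. It avoids $\sigma$ if, for every rectangle $[p]\times[q]\subseteq\cB$, its points in that rectangle avoid $\sigma$. Let $S_\cB(\sigma)$ be the set of these transversals, and let $I_\cB(\sigma)$ be the set of involutions among them.

\begin{defn}
The patterns $\sigma$ and $\tau$ are \emph{shape-Wilf-equivalent}, written $\sigma\sim\tau$, if $|S_\cB(\sigma)|=|S_\cB(\tau)|$ for every Ferrers board $\cB$. They are \emph{symmetrically equivalent}, written $\sigma\approx\tau$, if $|I_\cB(\sigma)|=|I_\cB(\tau)|$ for every Ferrers board $\cB$ that is symmetric about the diagonal.
\end{defn}

\begin{lem}\label{lem:sym}
If $\sigma$ and $\tau$ are involutions and $\sigma\approx\tau$, then $\sigma\sim\tau$.
\end{lem}

\begin{proof}
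Given $\cB\subseteq[n]^2$, let $\cB'\subseteq[2n]^2$ consist of $[n]^2$ and of the cells $(p,n+q)$ and $(n+q,p)$ with $(p,q)\in\cB$. In a transversal of $\cB'$, the top $n$ rows use up the first $n$ columns. Hence an involution on $\cB'$ consists of a transversal of the upper copy of $\cB$ and of its mirror image. No rectangle of $\cB'$ meets both copies. Since $\sigma=\sigma^{-1}$, we get $|I_{\cB'}(\sigma)|=|S_\cB(\sigma)|$, and likewise for $\tau$.
\end{proof}

We shall use the classical bounds~\cite{CHM}
\begin{equation}\label{eq:inv}
\sqrt n\le |I_n|/|I_{n-1}|\le\sqrt n+1,
\end{equation}
which follow by induction from $|I_n|=|I_{n-1}|+(n-1)|I_{n-2}|$. They give $|I_n|/|I_{n-t}|\ge\sqrt{t!}$ for $t\le n$.

\subsection{Results}

From now on, $\cP_k$ stands either for $S_k$ throughout or for $I_k$ throughout.

\begin{thm}\label{thm:rigid}
For every $\eps>0$ there are sets $\cT_k\subseteq\cP_k$, with $|\cT_k|/|\cP_k|\to1$, having the following property. If $\sigma,\tau\in\cT_k$ and $\sigma\sim\tau$, then
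\[
\bigl|\{a:\ a\ge\eps k,\ \ \sigma(a)\ge\eps k,\ \ \sigma(a)\ne\tau(a)\}\bigr|\le k^{\eps}.
\]
\end{thm}

\begin{cor}\label{cor:rigid}
One can remove $o(|\cP_k|)$ patterns from $\cP_k$ so that any two remaining shape-Wilf-equivalent patterns agree in all but $o(k)$ positions.
\end{cor}

\begin{thm}\label{thm:count}
For all sufficiently large $k$, the patterns in $\cP_k$ lie in at least $|\cP_{k-\lceil9\sqrt k\rceil}|$ distinct shape-Wilf classes.
\end{thm}

By Lemma~\ref{lem:sym}, for $\cP_k=I_k$ the three statements remain true for symmetric equivalence. They also hold for every refinement of these relations, for instance by the number of descents.

\section{Boards with two corners}\label{sec:two}

For $m\ge1$ and $u,v\ge0$, put $n=m+u+v$ and
\[
\cB(m,u,v)=R_1\cup R_2,\qquad R_1=[m+u]\times[n],\qquad R_2=[n]\times[m+v].
\]
A transversal of this board has $u$ points in $R_1\setminus R_2$, $v$ points in $R_2\setminus R_1$, and $m$ points in $R_1\cap R_2$. Its points in $R_1$ and in $R_2$ therefore form patterns
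\begin{equation}\label{eq:pair}
\pi\in S_{m+u},\qquad \pi'\in S_{m+v},\qquad\text{with}\quad \pi_{(m)}=\pi'^{(m)}.
\end{equation}
This pair determines the transversal. There are $(m+u)!\,(m+v)!/m!$ transversals, and equally many pairs satisfying \eqref{eq:pair}, so the correspondence is a bijection. Let $G_\sigma(m,u,v)$ be the number of such pairs in which both $\pi$ and $\pi'$ contain $\sigma$.

\begin{lem}\label{lem:G}
If $\sigma\sim\tau$, then $G_\sigma=G_\tau$.
\end{lem}

\begin{proof}
The points in the last $v$ columns can be chosen in $(m+v)!/m!$ ways, after which $\pi$ is arbitrary. A symmetric statement holds for $\pi'$. Inclusion--exclusion gives
\begin{multline}\label{eq:G}
G_\sigma(m,u,v)=|S_{\cB(m,u,v)}(\sigma)|+\frac{(m+u)!\,(m+v)!}{m!}\\
-\frac{(m+v)!}{m!}\,|S_{m+u}(\sigma)|-\frac{(m+u)!}{m!}\,|S_{m+v}(\sigma)|.
\end{multline}
Squares are Ferrers boards, so every term is invariant.
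\end{proof}

\begin{defn}
Let $\sigma\in S_k$ and $a,i\in[k]$. An \emph{$(a,i)$-overlap} is an isomorphism from a set of points of $\sigma$ in columns $\le a$ to a set of points of $\sigma$ in rows $\le i$. The \emph{overlap function} $\ov_\sigma(a,i)$ is the largest size of an $(a,i)$-overlap. The \emph{rank function} $\rk_\sigma(a,i)$ is the number of points of $\sigma$ in $[a]\times[i]$.
\end{defn}

The identity map on the points in $[a]\times[i]$ is an overlap, so $\ov_\sigma\ge\rk_\sigma$. The difference can be large: both monotone patterns have overlap function $\min(a,i)$.

\begin{prop}\label{prop:ov}
For $\sigma\in S_k$, the least $m$ such that $G_\sigma(m,k-i,k-a)>0$ is $a+i-\ov_\sigma(a,i)$. Consequently, $\sigma\sim\tau$ implies $\ov_\sigma=\ov_\tau$.
\end{prop}

\begin{proof}
A permutation $\rho\in S_m$ can be made to contain $\sigma$ by inserting $k-i$ points above it if and only if it contains $\sigma_{(i)}$. It can be made to contain $\sigma$ by inserting $k-a$ points to its right if and only if it contains $\sigma^{(a)}$. By \eqref{eq:pair}, we are looking for the least length of a permutation containing both $\sigma^{(a)}$ and $\sigma_{(i)}$.

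The intersection of a copy of $\sigma^{(a)}$ with a copy of $\sigma_{(i)}$ gives an overlap, so this length is at least $a+i-\ov_\sigma(a,i)$. Conversely, glue disjoint copies of the two patterns along a largest overlap. Two linear orders that agree on their intersection extend to a linear order on their union. Applying this to the columns and to the rows gives a permutation of the required length. The last assertion follows from Lemma~\ref{lem:G}.
\end{proof}

\begin{ex}
We have $\ov_{2341}(2,3)=2$ and $\ov_{4123}(2,3)=1$. Hence $2341\not\sim4123$, as observed in~\cite{BE}. Here $G_{2341}(3,1,2)=2$ and $G_{4123}(3,1,2)=0$. By \eqref{eq:G}, the two patterns are avoided by $394$ and $392$ transversals of $\cB(3,1,2)$, respectively.
\end{ex}

\section{A family of inequivalent patterns}\label{sec:count}

For $M\ge5$, consider the following permutation of length $M+5$ and its inverse:
\begin{align*}
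\xi&=(M+5)\ (M+2)\ 1\ 2\cdots M\ (M+4)\ (M+3)\ (M+1),\\
\xi^{-1}&=3\ 4\cdots(M+2)\ (M+5)\ 2\ (M+4)\ (M+3)\ 1 .
\end{align*}
For $\alpha\in S_m$, put $\widehat\alpha=\xi\ominus\alpha\ominus\xi^{-1}$. This pattern has length $k=m+2M+10$, and it is an involution if $\alpha$ is one.

\begin{prop}\label{prop:family}
Suppose that $\alpha,\beta\in S_m$ have no increasing subsequence of length $M$. If $\widehat\alpha\sim\widehat\beta$, then $\alpha=\beta$.
\end{prop}

\begin{proof}
We recover $\alpha$ from $G_{\widehat\alpha}$. Put $N=m+M+5$. Call the first $M+2$ points of $\widehat\alpha$ its \emph{head}, and the other $N+3$ points its \emph{tail}. The numbers of tail points below the successive points of the head are
\begin{equation}\label{eq:levels}
N+3,\ N+1,\ N,\ \dots,\ N .
\end{equation}
Neither these numbers nor the pattern of the head depend on $\alpha$.

\emph{Only the head fits.} Let $j\in[m]$, $\gamma=\alpha_{(j)}$ and $i=M+5+j$. Then $\widehat\alpha_{(i)}=\gamma\ominus\xi^{-1}$. We claim that this permutation avoids $\widehat\alpha^{(M+3)}$. In a copy, the $M$ increasing points would lie in one skew summand, hence in $\xi^{-1}$. The last point of the copy is to their right, so it also lies in $\xi^{-1}$. The second point is below the last one, so it too lies in $\xi^{-1}$. But the second point has $M$ lower points to its right, whereas a point of $\xi^{-1}$ has at most four. This proves the claim.

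\emph{The count depends only on $\gamma$.} In a pair counted by $G_{\widehat\alpha}(i,k-i,N+3)$ we have $\pi=\widehat\alpha$, and $\pi'$ consists of $\gamma\ominus\xi^{-1}$ followed by $N+3$ further points. By the claim, a copy of $\widehat\alpha$ in $\pi'$ uses all these further points as its tail. Their pattern is therefore prescribed, and $\pi'$ is determined by their rows.

Record these rows as a \emph{ruling}, that is, a distribution of $N+3$ identical horizontal lines among the $i+1$ gaps below, between and above the rows of $\gamma\ominus\xi^{-1}$. Call a ruling \emph{admissible} for $\gamma$ if $\gamma\ominus\xi^{-1}$ has a copy of the head for which the numbers of lines below the successive points are given by \eqref{eq:levels}. If $E(\gamma)$ denotes the number of admissible rulings, then
\begin{equation}\label{eq:E}
G_{\widehat\alpha}(i,k-i,N+3)=E(\alpha_{(j)}).
\end{equation}
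The function $E$ is defined on all of $S_j$ and does not depend on $\alpha$.

\emph{The count is strictly monotone.} Let $\gamma'$ be obtained from $\gamma\in S_j$ by exchanging its maximum with the entry $b$ immediately to its left. In a copy of the head, the maximum can only be the first point. So no copy in $\gamma\ominus\xi^{-1}$ uses both $b$ and the maximum, and every ruling admissible for $\gamma$ is admissible for $\gamma'$.

Now put $N$ lines below all the rows, one line just below $b$, one just above $b$, and one just below the maximum. For this ruling, \eqref{eq:levels} forces the first two points of the head to be the maximum and $b$, in this order. The ruling is thus not admissible for $\gamma$. It is admissible for $\gamma'$, since the first $M$ points of $\xi^{-1}$ complete the copy. Hence $E(\gamma)<E(\gamma')$.

It follows that the $j$ ways of inserting a new maximum into $\alpha_{(j-1)}$ give $j$ different values of $E$. By \eqref{eq:E} and induction on $j$, the function $G_{\widehat\alpha}$ determines $\alpha$. Lemma~\ref{lem:G} concludes the proof.
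\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Take $M=\lceil4\sqrt k\rceil$ and $m=k-2M-10$. The proportion of permutations in $S_m$ with an increasing subsequence of length $M$ is at most
\[
\binom mM\frac1{M!}\le\Bigl(\frac{e^2m}{M^2}\Bigr)^M\le e^{-3\sqrt k}.
\]
Let $f^\lambda$ be the number of standard Young tableaux of shape $\lambda$, and recall that $m$ has at most $e^{\pi\sqrt{2m/3}}$ partitions. By the Robinson--Schensted correspondence, the Cauchy--Schwarz inequality and \eqref{eq:inv}, the number of involutions with such a subsequence is
\[
\sum_{\lambda\vdash m,\ \lambda_1\ge M}f^\lambda\le\Bigl(e^{\pi\sqrt{2m/3}}\,e^{-3\sqrt k}\,m!\Bigr)^{1/2}=o(|I_m|).
\]
In both cases, for large $k$, Proposition~\ref{prop:family} gives at least $|\cP_m|/2\ge|\cP_{m-2}|$ pairwise inequivalent patterns in $\cP_k$. Finally, $m-2\ge k-\lceil9\sqrt k\rceil$ for large $k$.
\end{proof}

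\section{Typical patterns}\label{sec:typical}

It suffices to prove Theorem~\ref{thm:rigid} for $\eps\le1/10$. We fix such an $\eps$ and assume that $k$ is sufficiently large. Implied constants may depend on $\eps$. Put
\[
\theta=\eps/2,\qquad c=\theta^3/4,\qquad \theta_1=\theta-\theta^3/3,\qquad\theta_2=\theta-2\theta^3/3 .
\]
Since $\theta_2<\theta_1$, we can fix an integer $\kappa\ge2$ such that
\begin{equation}\label{eq:kappa}
e\kappa\,\theta_2^{\kappa-1}<\theta^3\theta_1^\kappa/2 .
\end{equation}
The parameters depending on $k$ are
\begin{gather*}
L=\lceil100\,\theta^{-3}\log k\rceil,\qquad Y=\Bigl\lceil\frac{4000\,L}{c\log L}\Bigr\rceil,\qquad Q=\lceil k^{\eps/3}\rceil,\\
D=(Q+1)(\kappa+1)Y,\qquad \mu=Q\,(\theta^3\theta_1^\kappa/2)^Y,\\
h=\lfloor\theta k\rfloor,\qquad h_1=h+\lceil k/\sqrt{\log k}\,\rceil,\qquad h_2=h_1+D .
\end{gather*}
Since $Y=\Theta(\log k/\log\log k)$, both $D$ and $\mu$ are $k^{\eps/3+o(1)}$.

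Divide $[k]$ into consecutive \emph{slots} of length $(\kappa+1)Y$, ignoring the remainder at the end. Every interval of length $D$ in $[k]$ contains $Q$ consecutive slots.

\begin{defn}\label{def:anchor}
Let $\sigma\in S_k$. A point is \emph{$d$-crowded} if another point is within distance $d$ of it in both coordinates. A point $(p,q)$ is a \emph{column anchor} if $2\le q\le h$ and the points in rows $q-1$ and $q+1$ lie in columns $\le h$. A slot of columns is
\begin{itemize}
\item \emph{full} if all its points lie in rows $\le h$ and its first $Y$ points are column anchors;
\item \emph{misleading} if its last $\kappa Y$ points lie in rows $\le h_2$ and fewer than $Y$ of these points are column anchors.
\end{itemize}
\emph{Row anchors}, and full and misleading slots of rows, are defined by exchanging rows and columns.
\end{defn}

\begin{defn}
A pattern $\sigma\in S_k$ is \emph{typical} if both $\sigma$ and $\sigma^{-1}$ have the following properties.
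\begin{enumerate}
\item[(T1)] Let $L\le w\le k$, and let $\varphi$ be an isomorphism between two sets of points of the pattern, with $\varphi(u)\ne u$ for all $u$. If its domain lies in $w$ consecutive columns, and its image lies in $w$ consecutive columns or in $w$ consecutive rows, then its size is less than $200w/\log w$.
\item[(T2)] Any $w\ge L$ consecutive columns contain at least $cw/2$ column anchors.
\item[(T3)] For $d\in\{L,D\}$, there are at most $d^2\log k$ points that are $d$-crowded.
\item[(T4)] Among any $Q$ consecutive slots of columns, at least $\mu/2$ are full and at most $\mu/4$ are misleading.
\end{enumerate}
\end{defn}

Property (T1) is a local form of the usual first-moment bound for common patterns and twins in random permutations; see~\cite{EGR,DGR}.

\begin{prop}\label{prop:typical}
A uniformly random $\sigma\in\cP_k$ is typical with probability $1-o(1)$.
\end{prop}

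\begin{proof}
Since $\sigma^{-1}$ is also uniform, it suffices to treat $\sigma$. The mirror image of a point $u=(p,q)$ is denoted by $u^*=(q,p)$.

\emph{Property (T1).} Fix $w$ and the two intervals, and put $t=\lceil20w/\log w\rceil$. A violation gives an isomorphism $\varphi$ of size at least $9t$.

Suppose first that $\cP_k=S_k$. The domain of $\varphi$ has a subset $A$ of size $t$ with $A\cap\varphi(A)=\emptyset$, since the graph joining $u$ to $\varphi(u)$ has degree at most two. Let $X$ be the set of columns of $A$. Let $X'$ be the set of columns or of rows of $\varphi(A)$, according to the type of the second interval. There are at most $4^w$ choices of $(X,X')$. Fix one, and consider the permutations for which the two sets of points indexed by $X$ and $X'$ are disjoint. Permuting the columns in $X$ preserves this condition, fixes the second set, and gives the first set each of the $t!$ patterns once. The probability of a violation is thus at most $4^w/t!$.

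If $\cP_k=I_k$, the domain of $\varphi$ contains one of the following.
\begin{itemize}
\item At least $t$ diagonal points. By \eqref{eq:inv}, this has probability at most $2^w/\sqrt{t!}$.
\item At least $2t$ off-diagonal points with $\varphi(u)=u^*$. They form an increasing sequence, because $\varphi$ preserves the order of columns. Choose $t$ of them, no two of which are mirror images, and let $X$ be their set of columns. Their rows lie outside $X$. Conjugating $\sigma$ by the permutations of $X$ preserves this condition and gives these points each pattern once. So the probability is at most $2^w/t!$.
\item At least $6t$ off-diagonal points with $\varphi(u)\ne u^*$. Join two of them, $u$ and $v$, if $v=u^*$, or $\varphi(u)\in\{v,v^*\}$, or $\varphi(v)\in\{u,u^*\}$. This graph has degree at most five, so it has an independent set $A$ of size $t$. Let $X$ be the set of columns of $A$. No point of $A$ has its row in $X$, and no point of $\varphi(A)$ has a coordinate in $X$. The argument for $S_k$ now applies with conjugation, and gives the bound $4^w/t!$.
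\end{itemize}
There are at most $2k^2\le2e^{2w}$ pairs of intervals, and $\log t!=(20+o(1))w$. Hence (T1) fails for a given $w$ with probability at most $e^{-w}$. The sum over $w\ge L$ tends to zero.

\emph{Revealing points.} For the other properties we reveal the points of $\sigma$ one at a time, each together with its mirror image if $\cP_k=I_k$. What remains is a uniform bijection, or a uniform involution, on the unused indices. Suppose that at most $k^{1/4}$ points are known and that column $p$ is unused. By \eqref{eq:inv}, the event $\sigma(p)=p$ has conditional probability $O(k^{-1/2})$. The other unused rows are equally likely, each with probability $(1+o(1))/k$. The same holds with rows and columns exchanged.

\emph{Property (T3).} Let $0<|p-p'|\le d$, and reveal $\sigma(p)$ and then $\sigma(p')$. The event $\sigma(p)=p'$ has probability $O(1/k)$. The event that $|\sigma(p)-p'|\le d$ and $\sigma(p')=p'$ has probability $O(d/k+k^{-1/2})\cdot O(k^{-1/2})$. It follows that $|\sigma(p)-\sigma(p')|\le d$ has probability $O(d/k)$. The expected number of $d$-crowded points is therefore $O(d^2)$, and Markov's inequality applies.

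\emph{Properties (T2) and (T4).} Say that a point is of type 1 if it is a column anchor, of type 2 if it is any other point in a row $\le h$, of type 3 if its row is in $(h,h_2]$, and of type 4 otherwise. Let $J$ be an interval of at most $k^{1/10}$ columns, which we scan from left to right. If the current column is unused, reveal its point and the points in the adjacent rows. With probability $1-o(1)$, these two rows exist and are unused when we come to them. Hence, conditionally on the past, the four types have probabilities
\[
\theta^3+o(1),\qquad\theta-\theta^3+o(1),\qquad o(1),\qquad1-\theta+o(1).
\]
If the current column is already used, reveal nothing and record an independent dummy type, drawn with the limiting probabilities.

A step reveals a new point in another column of $J$ with conditional probability $O(k^{-1/2})$. The probability that five steps do so is $O\bigl((k^{1/10}k^{-1/2})^5\bigr)=O(k^{-2})$. A step reveals at most five points outside its own column. Thus, with probability $1-O(k^{-2})$, at most $20$ of the recorded types are dummies.

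Take $|J|=L$. The number of recorded types equal to 1 stochastically dominates a binomial variable with parameters $L$ and $0.9\,\theta^3$. By Chernoff's bound, it is at least $\theta^3L/2\ge cL+20$ with probability $1-O(k^{-2})$. So, with probability $1-o(1)$, every interval of length $L$ contains at least $cL$ column anchors. This implies (T2).

Now let $J$ consist of $Q$ slots. Conditionally on the past, a slot is recorded as full with probability at least $(\theta^3\theta_1^\kappa/2)^Y=\mu/Q$. In a misleading slot, at least $(\kappa-1)Y$ of the last $\kappa Y$ points have type 2 or 3. By \eqref{eq:kappa}, a slot is therefore recorded as misleading with conditional probability at most
\[
\binom{\kappa Y}{Y}\theta_2^{(\kappa-1)Y}\le(e\kappa\,\theta_2^{\kappa-1})^Y=o(\mu/Q).
\]
Compare again with binomial variables. With probability $1-e^{-\Omega(\mu)}$, we record at least $3\mu/4$ full slots and at most $\mu/8$ misleading ones. Allowing for the dummies and taking a union bound over $J$ gives (T4).
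\end{proof}

\section{Overlaps and ranks of a typical pattern}\label{sec:exact}

Let $\sigma$ be typical. Call a point \emph{spoiled} if its row or its column is adjacent to that of an $L$-crowded point. An index in $[k]$ is \emph{clear} if it differs by more than $\log^4k$ from both coordinates of every spoiled point. By (T3), there are $O(\log^3k)$ spoiled points, and all but $O(\log^7k)$ indices are clear.

An overlap can improve on the identity map only by rearranging points near the top and right sides of $[a]\times[i]$. The next proof shows that the resulting loss is at least proportional to the number of anchors passed, while (T1) bounds the gain.

\begin{prop}\label{prop:exact}
Let $\sigma$ be typical, and let $a,i\ge h_1$ be clear. Suppose that, for some $y_0$, all the points in rows $(i-y_0,i]$ lie in columns $\le a$, and at least $Y$ of them are row anchors. Then $\ov_\sigma(a,i)=\rk_\sigma(a,i)$. The same conclusion holds under the transposed hypothesis.
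\end{prop}

\begin{proof}
The last assertion follows from the first, applied to $\sigma^{-1}$. Let $C$ be the set of points in $[a]\times[i]$, and suppose that $\varphi$ is an $(a,i)$-overlap of size greater than $|C|$. Let $F\subseteq C$ be the set of points with $\varphi(u)=u$, and let $Z=C\setminus F$. A \emph{move} is a pair $(u,\varphi(u))$ with $u\notin F$. There are more than $|Z|$ moves, so (T1) with $w=k$ gives $|Z|<200k/\log k$.

\emph{Strips and cells.} Let $x\le a$ and $y\le i$ be maximal such that the columns $(a-x,a]$ and the rows $(i-y,i]$ contain no point of $F$. The column anchors in these columns and the row anchors in these rows belong to $Z$. Hence (T2) gives $x,y=O(k/\log k)$, and
\begin{equation}\label{eq:far}
a-x>h+1,\qquad i-y>h+1 .
\end{equation}
A \emph{column strip} is a maximal interval of columns containing no point of $F$. It is \emph{inner} if it lies to the left of column $a-x$. Row strips and inner row strips are defined similarly, using row $i-y$. A \emph{cell} is the product of a column strip and a row strip. Every cell lies in an inner strip, except the \emph{corner} $K=(a-x,k]\times(i-y,k]$. The two points of a move have the same position relative to each point of $F$, so they lie in the same cell.

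\emph{Gain and loss.} Let $g$ be the number of moves in $K$. Let $U$ be the set of points of $Z\setminus K$ that belong to no move. For a move in an inner column strip we have $\varphi(u)\in Z$, and for a move in an inner row strip we have $u\in Z$. In each cell other than $K$, the number of moves is therefore at most the number of points of $Z\setminus U$. Summing over the cells gives $|Z|<g+|Z\setminus K|-|U|$, that is,
\begin{equation}\label{eq:gain}
g>|U|+|Z\cap K| .
\end{equation}
The moves in $K$ go from the columns $(a-x,a]$ to the rows $(i-y,i]$. By (T1),
\begin{equation}\label{eq:g}
g<\frac{200\,w}{\log w},\qquad\text{where } w=\max(x,y,L).
\end{equation}

\emph{Anchors force a loss.} Consider an inner column strip of width $s\ge L$. By (T2), it contains at least $cs/2$ column anchors, all in $Z\setminus K$. By (T1), at most $400s/\log s\le cs/4$ of its points belong to moves. So it contains at least $cs/4$ points of $U$. The inner column strips of width at least $L$ thus have total width at most $4|U|/c$. The same is true for row strips.

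Let $V$ be the set of points of $Z$ that are not $L$-crowded and whose two strips are both inner. If both strips of such a point have width less than $L$, then the point is alone in its cell, and so belongs to $U$. Hence
\[
|V|\le|U|+8|U|/c .
\]

Now let $u$ be an unspoiled column anchor in the columns $(a-x,a]$. By \eqref{eq:far}, $u\in Z\setminus K$, and each of the two points in the adjacent rows belongs to $F\cup V$. If both belong to $F$, then $u$ is alone in its row strip, so $u\in U$. Otherwise the row of $u$ is adjacent to that of a point of $V$. There are therefore at most $|U|+2|V|\le20|U|/c$ such anchors. By symmetry and \eqref{eq:gain}, we obtain the following statement.
\begin{itemize}
\item[$(*)$] There are fewer than $20g/c$ unspoiled column anchors in the columns $(a-x,a]$, and fewer than $20g/c$ unspoiled row anchors in the rows $(i-y,i]$.
\end{itemize}

\emph{Both $x$ and $y$ are less than $L$.} Suppose that $w=x$. By (T2), the columns $(a-x,a]$ contain at least $cw/2$ column anchors. If $w\le\log^4k$, none of them is spoiled, because $a$ is clear. If $w>\log^4k$, only $O(\log^3k)=o(w)$ of them are spoiled. In either case, $(*)$ and \eqref{eq:g} give
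\[
\frac{cw}4<\frac{4000\,w}{c\log w},
\]
which is false for large $k$, since $w\ge L$. The case $w=y$ is excluded in the same way. Hence $x,y<L$, and \eqref{eq:g} gives $20g/c<Y$.

\emph{Conclusion.} By \eqref{eq:gain}, $g>|Z\cap K|$, so some move in $K$ ends at a point outside $C$. This point has its row in $(i-y,i]$ and its column greater than $a$. The hypothesis forces $y>y_0$. Thus the rows $(i-y,i]$ contain at least $Y$ row anchors. They are unspoiled, because $y<L$ and $i$ is clear. This contradicts $(*)$.
\end{proof}

\section{Reconstruction of the entries}\label{sec:rigid}

Proposition~\ref{prop:exact} applies along rows that depend on the pattern. To compare two patterns, we need rows along which it applies to both.

\begin{prop}\label{prop:close}
Let $\sigma$ and $\tau$ be typical, with $\ov_\sigma=\ov_\tau$. Suppose that $a\ge\eps k$, that $\sigma(a)\ge\eps k$, and that $a-1$ and $a$ are clear for both patterns. Then $|\sigma(a)-\tau(a)|<D$.
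\end{prop}

\begin{proof}
Write $\ov$ for the common overlap function. In this proof, ``clear'' means clear for both patterns, and a slot is clear if all its indices are. Only $O(\log^7k)=o(\mu)$ slots are not clear.

By (T4), the interval $(h_1,h_2]$ contains a clear slot of columns that is full for $\tau$. Let $a_0$ be its last index. The transposed form of Proposition~\ref{prop:exact} gives
\begin{equation}\label{eq:a0}
\ov(a_0,j)=\rk_\tau(a_0,j)\qquad\text{for all clear } j\ge h_1 .
\end{equation}

We claim that every interval $J\subseteq(h_1,k]$ of length $D$ contains an index $i$ such that
\begin{equation}\label{eq:common}
\rk_\sigma(b,i)=\rk_\tau(b,i)\qquad\text{for all clear } b\ge h_2 .
\end{equation}
By (T4), at least $\mu/4$ slots of rows in $J$ are full for $\sigma$ and not misleading for $\tau$. Choose a clear one, and let $i$ be its last index. Its $Y$-th index is $i'=i-\kappa Y$. Proposition~\ref{prop:exact}, applied to $\sigma$, gives
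\begin{equation}\label{eq:rows}
\ov(b,j)=\rk_\sigma(b,j)\qquad\text{for } j\in\{i',i\}\text{ and all clear } b\ge h_1 .
\end{equation}
Take $b=a_0$ and use \eqref{eq:a0}. Since the slot is full for $\sigma$,
\[
\rk_\tau(a_0,i)-\rk_\tau(a_0,i')=\rk_\sigma(a_0,i)-\rk_\sigma(a_0,i')=\kappa Y .
\]
Hence all the points of $\tau$ in rows $(i',i]$ lie in columns $\le a_0\le h_2$. The slot is not misleading for $\tau$, so at least $Y$ of them are row anchors of $\tau$. Proposition~\ref{prop:exact} now applies to $\tau$, and gives $\ov(b,i)=\rk_\tau(b,i)$ for all clear $b\ge h_2$. Together with \eqref{eq:rows}, this proves \eqref{eq:common}.

Suppose now that $|\sigma(a)-\tau(a)|\ge D$. Take $J=[\sigma(a),\sigma(a)+D)$ if $\tau(a)>\sigma(a)$, and $J=[\sigma(a)-D,\sigma(a))$ otherwise. Since $\eps k>h_2+D$, we have $J\subseteq(h_1,k]$ and $a-1\ge h_2$. For every $i\in J$, exactly one of $\sigma(a)$ and $\tau(a)$ is at most $i$. On the other hand, let $i\in J$ satisfy \eqref{eq:common}. Subtracting the cases $b=a$ and $b=a-1$ shows that $\sigma(a)\le i$ if and only if $\tau(a)\le i$, a contradiction.
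\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
For large $k$, let $\cT_k$ be the set of typical patterns in $\cP_k$; for the remaining $k$, let it be empty. By Proposition~\ref{prop:typical}, $|\cT_k|/|\cP_k|\to1$.

Let $\sigma,\tau\in\cT_k$ with $\sigma\sim\tau$. By Proposition~\ref{prop:ov}, they have the same overlap function. So do their inverses, because $\ov_{\sigma^{-1}}(i,a)=\ov_\sigma(a,i)$.

Consider the points $(a,j)$ of $\sigma$ with $a,j\ge\eps k$ and $\tau(a)\ne j$. For all but $O(\log^7k)$ of them, the indices $a-1$, $a$, $j-1$ and $j$ are clear for both patterns. For such a point, apply Proposition~\ref{prop:close} to $\sigma,\tau$ and to $\sigma^{-1},\tau^{-1}$. We get
\[
|\tau(a)-j|<D,\qquad|\tau^{-1}(j)-a|<D .
\]
The points $(a,\tau(a))$ and $(\tau^{-1}(j),j)$ of $\tau$ are distinct, so the first one is $D$-crowded. By (T3), this happens for at most $D^2\log k$ values of $a$. The total number of points considered is therefore at most
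\[
D^2\log k+O(\log^7k)=k^{2\eps/3+o(1)}\le k^\eps .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rigid}]
For fixed $\eps$, two equivalent patterns in $\cT_k$ differ in at most $2\eps k+k^\eps$ positions. Let $\eps$ tend to zero with $k$, slowly enough that $|\cT_k|/|\cP_k|$ still tends to one.
\end{proof}

\begin{rem}\label{rem:open}
A positive answer to Vatter's question would imply that almost every pattern in $S_k$ is alone in its shape-Wilf class. Theorem~\ref{thm:rigid} falls short of this in two respects. It does not recover the points in the first $\eps k$ rows and columns, nor up to $k^\eps$ further points. It also requires both patterns to be typical, so it does not exclude that a typical pattern is equivalent to a very different exceptional one. We leave both problems open.
\end{rem}

\end{document}
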